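\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HP}{\mathcal{P}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for higher order isometric shifts]{Short proofs for higher order isometric shifts on de Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu and Luo proved that a quasi-analytic strict $2n$-isometry with rank one defect is unitarily equivalent to the forward shift on a de Branges--Rovnyak space whose symbol is rational of degree $n$. They also found the invariant subspaces of such shifts. We give short, self-contained proofs of both theorems. The main tool is a polynomial $q$ of degree $n$ for which $q(T)$ maps the whole space into the part where $T$ is isometric. It yields the function model in one step, it identifies the Pythagorean mate, and it reduces the invariant subspace problem to Beurling's theorem and an ideal of polynomials.
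\end{abstract}
\subjclass[2020]{46E22, 47A15, 47A45}
\keywords{de Branges--Rovnyak space, $m$-isometry, operator model, shift invariant subspace}
\maketitle

\section*{Introduction}

Throughout, $\D$ is the open unit disc, $\T$ is its boundary, and $H^2$, $H^\infty$ are the usual Hardy spaces. We write $S$ for the shift $f\mapsto zf$ on $H^2$, and $T_\phi f=P_+(\phi f)$ for the Toeplitz operator with symbol $\phi\in L^\infty(\T)$, where $P_+$ is the Riesz projection. Each $b$ in the closed unit ball of $H^\infty$ determines a de Branges--Rovnyak space $H(b)$, the Hilbert space of analytic functions on $\D$ with reproducing kernel
\[
K^b_\zeta(z)=\frac{1-b(z)\overline{b(\zeta)}}{1-z\overline{\zeta}},\qquad z,\zeta\in\D.
\]
We need only the following textbook facts about it, see \cite{FM16,Sa94}. The space $H(b)$ is contractively contained in $H^2$. A nonzero $H(b)$ is invariant under $M_z\colon f\mapsto zf$ exactly when $b$ is not an extreme point of the ball. In that case $M_z$ is bounded on $H(b)$, and $H(b)$ contains $b$ and all polynomials. The notation $(M_z,H(b))$ presupposes that $b$ is nonextreme.

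Two questions about $(M_z,H(b))$ have received much attention: which operators it models, and what its invariant subspaces are. On the first, Luo, Gu and Richter \cite[Theorem 4.6]{LGR} combined work of Shimorin \cite{Sh01} and of Aleman and Malman \cite{AM19} to represent every expansive analytic operator as the shift on a vector-valued de Branges--Rovnyak space. On the second, Sarason \cite{Sa86} settled the case $b=(1+z)/2$, and Aleman and Malman \cite{AM19} showed that in spaces of finite rank each invariant subspace has a single generator. Gu and Luo \cite{GL} answered both questions explicitly for higher order isometries. The purpose of this note is to give short proofs of their two main theorems. The terms in the first one are defined in Section~\ref{sec:model}.

\begin{theorem}[\cite{GL}]\label{thm:A}
Let $A$ be a quasi-analytic strict $2n$-isometry such that $A^*A-I=w\otimes w$. Then there is a rational function $b$ of degree $n$, vanishing at $0$, for which $A$ and $(M_z,H(b))$ are unitarily equivalent.
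\end{theorem}

The Pythagorean mate of a nonextreme $b$ is the outer function $a$ determined by $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\T$. We write $[f]_T$ for the smallest closed $T$-invariant subspace containing $f$.

\begin{theorem}[\cite{GL}]\label{thm:B}
Suppose that $T=(M_z,H(b))$ is a strict $2n$-isometry. Then the mate $a$ has exactly one zero, which is a point $\overline\lambda\in\T$ and has multiplicity $n$. Each nonzero closed $T$-invariant subspace equals $[(z-\overline\lambda)^j\theta]_T$ for some $0\le j\le n$ and some inner function $\theta$ with $(z-\overline\lambda)^j\theta\in H(b)$.
\end{theorem}

Two routes to Theorem~\ref{thm:A} are recorded in \cite{GL}. The one carried out there builds $A$ from $S$ by $n$ rank one extensions, following a method of Richter, and computes a new symbol at each stage. The other goes through the general theory of \cite{LGR}, where analyticity is again proved by induction over rank one extensions, and the model then comes from Shimorin's construction. Both use the description in \cite{LGR} of $m$-isometries with finite rank defect. For Theorem~\ref{thm:B}, Gu and Luo quote the assertion about $a$ from \cite[Theorem 1.1]{LGR}. They then pass to the range of a Toeplitz operator and use the kernels for boundary derivatives from \cite{FHR16,FM08}.

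None of these results is assumed here. Apart from the facts listed in the first paragraph, the only substantial theorems we quote for the two proofs are Beurling's theorem and the Wold decomposition. A matrix computation provides a polynomial $q=(z-\overline\lambda)^n$ such that $q(T)$ maps the whole space into the subspace on which $T$ is isometric, and we use $q$ three times.
\begin{itemize}
\item The operator $q(A)$ is injective and intertwines $A$ with a copy of $S$. So it is already a function model for $A$, and no induction is needed.
\item If $p$ is the denominator of $b$, then $q/p$ spans the wandering subspace of the isometric part of $(M_z,H(b))$. This identifies the mate.
\item Multiplication by $q$ carries Beurling's theorem from $H^2$ to $H(b)$. What remains of an invariant subspace is an ideal of polynomials.
\end{itemize}
Most of the lemmas below have known statements, and we give their sources as we go. Section~\ref{sec:model} contains the proof of Theorem~\ref{thm:A}, and Section~\ref{sec:inv} that of Theorem~\ref{thm:B}.

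\section{Operator model}\label{sec:model}

\subsection{$m$-isometries and de Branges--Rovnyak spaces}
For a bounded operator $T$ on a Hilbert space $H$, set $\beta_0(T)=I$ and
\[
\beta_{m+1}(T)=T^*\beta_m(T)T-\beta_m(T).
\]
One calls $T$ an $m$-isometry if $\beta_m(T)=0$, and a strict $m$-isometry if in addition $\beta_{m-1}(T)\ne0$. These operators were introduced by Agler \cite{Ag90} and studied in depth by Agler and Stankus \cite{AS}.

We say that $T$ is expansive if $\Delta=T^*T-I\ge0$. In that case $\HM$ denotes the smallest closed $T^*$-invariant subspace containing the range of $\Delta$. We only meet the case $\Delta=w\otimes w$, where $(x\otimes y)h=\la h,y\ra x$. Then $\HM$ is the closed span of $w,T^*w,T^{*2}w,\dots$, and
\begin{equation}\label{eq:defect}
\|Tx\|^2-\|x\|^2=|\la x,w\ra|^2,\qquad x\in H.
\end{equation}
So $\HM^\perp$ is $T$-invariant and $T|\HM^\perp$ is an isometry.

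The first lemma is due to Luo, Gu and Richter \cite[Section 8]{LGR}. We prove it by linear algebra, with a nilpotency count familiar from the theory of $m$-isometric matrices \cite{AHS98}.

\begin{lemma}\label{lem:q}
Let $T$ be a strict $2n$-isometry on $H$ with $T^*T-I=w\otimes w$. Then $\dim\HM=n$, and $T^*|\HM$ has a single eigenvalue $\lambda$, which lies in $\T$. The polynomial $q(z)=(z-\overline\lambda)^n$ satisfies
\begin{equation}\label{eq:q}
q(T)H\subseteq\HM^\perp .
\end{equation}
\end{lemma}

\begin{proof}
Strictness gives $w\neq0$. By induction on $m$,
\[
\beta_{m+1}(T)=\sum_{k=0}^m(-1)^{m-k}\binom mk\,T^{*k}w\otimes T^{*k}w .
\]
This sum vanishes for $m=2n-1$, so the vectors $T^{*k}w$ are linearly dependent. Hence $d=\dim\HM$ is finite.

Put $D=T^*|\HM$, and let $\Phi(X)=DXD^*-X$ for operators $X$ on $\HM$. Then $\beta_{m+1}(T)=\Phi^m(w\otimes w)\oplus0$. The map $\Phi$ commutes with each map $X\mapsto D^iXD^{*j}$. Since $w$ is cyclic for $D$, the operators $D^i(w\otimes w)D^{*j}$ span all operators on $\HM$. Therefore $\beta_{m+1}(T)=0$ if and only if $\Phi^m=0$, and the hypothesis reads
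\[
\Phi^{2n-1}=0\neq\Phi^{2n-2}.
\]

If $x,y$ are eigenvectors of $D$ with eigenvalues $\lambda,\mu$, then $\Phi(x\otimes y)=(\lambda\overline\mu-1)\,x\otimes y$. As $\Phi$ is nilpotent, $\lambda\overline\mu=1$. So $D$ has only one eigenvalue $\lambda$, and $|\lambda|=1$. Write $D=\lambda(I+N)$. Then $N^d=0$, and $N^{d-1}\ne0$ because $w$ is cyclic. Now
\[
\Phi(X)=NX+XN^*+NXN^*,
\]
so $\Phi^m(X)$ is a combination of terms $N^iXN^{*j}$ with $i+j\ge m$. Such a term vanishes unless $i,j\le d-1$. It follows that
\[
\Phi^{2d-1}=0,\qquad \Phi^{2d-2}(I)=\binom{2d-2}{d-1}N^{d-1}(N^{d-1})^*\ne0 .
\]
Thus $d=n$. Finally, $q(T)^*=(T^*-\lambda)^n$ vanishes on $\HM$, which is \eqref{eq:q}.
\end{proof}

Next we recall a standard way of reading a kernel from the operator $I-TT^*$; compare \cite{MR02}.

\begin{lemma}\label{lem:kernel}
Let $H$ be a Hilbert space of analytic functions on $\D$ with reproducing kernel $K$, on which $T=M_z$ is bounded. For $e,v\in H$, we have $I-TT^*=e\otimes e-v\otimes v$ if and only if
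\begin{equation}\label{eq:kernel}
(1-z\overline\zeta)K_\zeta(z)=e(z)\overline{e(\zeta)}-v(z)\overline{v(\zeta)},\qquad z,\zeta\in\D .
\end{equation}
\end{lemma}

\begin{proof}
Since $T^*K_\zeta=\overline\zeta K_\zeta$, the two sides of \eqref{eq:kernel} are the images of $K_\zeta$ under the two operators. The functions $K_\zeta$ span a dense subspace.
\end{proof}

Let $Lf=(f-f(0))/z$ be the backward shift. We write $\HP$ for the polynomials, and $\HP_k$ for those of degree at most $k$. The degree of a rational function in lowest terms is the larger of the degrees of its numerator and denominator. If $p\in\HP_k$ and $p(0)\ne0$, then for $f$ analytic near $0$ the identity $f=f(0)+zLf$ gives
\begin{equation}\label{eq:L}
f\in\HP_k/p\iff Lf\in\HP_{k-1}/p .
\end{equation}

Part (i) of the next lemma is classical \cite{Sa94}. Part (ii) is found in \cite{LGR}, and its proof is Kronecker's argument for Hankel matrices of finite rank.

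\begin{lemma}\label{lem:Hb}
Let $T=(M_z,H(b))$, with norms and inner products taken in $H(b)$.
\begin{enumerate}
\item[(i)] $T^*f=Lf+\la f,b\ra Lb$ for $f\in H(b)$, and $T^*T-I=(1+\|b\|^2)\,Lb\otimes Lb$.
\item[(ii)] If $T$ is a strict $2n$-isometry, then $b$ is rational of degree $n$, and $\HM=\HP_{n-1}/p$ for some $p\in\HP_n$ with no zeros in $\overline\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:kernel} with $e=1$ and $v=b$ gives $f-zT^*f=\la f,1\ra1-\la f,b\ra b$. Applying $L$ yields the first formula. In particular $T^*b=(1+\|b\|^2)Lb$. Replacing $f$ by $Tf$ we get $T^*Tf=f+\la f,T^*b\ra Lb$, which is the second formula.

(ii) By (i), a subspace containing $Lb$ is $T^*$-invariant if and only if it is $L$-invariant. So $\HM$, which has dimension $n$ by Lemma~\ref{lem:q}, is the span of $Lb,L^2b,\dots$. Put $L_0=L|\HM$ and $p(z)=\det(I-zL_0)$. For $f\in\HM$ and small $z$,
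\[
f(z)=\sum_{k\ge0}z^k(L^kf)(0)=\big((I-zL_0)^{-1}f\big)(0).
\]
Cramer's rule shows that $\HM\subseteq\HP_{n-1}/p$, and the dimensions force equality. In particular $1/p\in H^2$, so $p$ has no zeros in $\overline\D$.

Since $Lb\in\HM$, \eqref{eq:L} shows that $b$ is rational of some degree $d\le n$. If $p_1$ is its denominator in lowest terms, then \eqref{eq:L} puts all of $Lb,L^2b,\dots$ in the $d$-dimensional space $\HP_{d-1}/p_1$. Hence $n\le d$.
\end{proof}

\subsection{The model}
The following notion comes from \cite{GL}.

\begin{definition}
An expansive operator $T$ is quasi-analytic if its restriction to $\HM^\perp$ is unitarily equivalent to $S$.
\end{definition}

We now restate and prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:model}
Let $A$ be a quasi-analytic strict $2n$-isometry on $H$ with $A^*A-I=w\otimes w$. Then $A$ is unitarily equivalent to $(M_z,H(b))$, where $b$ is rational of degree $n$ and $b(0)=0$.
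\end{theorem}

\begin{proof}
Take $\lambda$ and $q$ from Lemma~\ref{lem:q}. Let $V=A|\HM^\perp$, and let $U\colon\HM^\perp\to H^2$ be a unitary operator with $UV=SU$.

\emph{Step 1: $H$ is a space of functions.} By \eqref{eq:q} we may define
\[
J=U\,q(A)\colon H\to H^2,
\]
and then $JA=SJ$. Suppose that $Ax=\overline\lambda x$. By \eqref{eq:defect}, $\la x,w\ra=0$, so $\la x,A^{*k}w\ra=\overline\lambda^{\,k}\la x,w\ra=0$ for all $k$. Thus $x\in\HM^\perp$, and $x=0$ because $S$ has no eigenvalues. This shows that $A-\overline\lambda$, and hence $J$, is injective.

Identify each $x\in H$ with the function $Jx$, keeping the norm of $H$. Then $H$ is a Hilbert space of analytic functions on $\D$ with a reproducing kernel $K$, and $A=M_z$. It contains $J(U^{-1}1)=q$, which has no zeros in $\D$. So $K_z(z)>0$ for all $z\in\D$.

\emph{Step 2: the operator $I-AA^*$.} With respect to $H=\HM^\perp\oplus\HM$,
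\[
A^*=\begin{bmatrix}V^*&0\\ *&A^*|\HM\end{bmatrix},
\]
and $A^*|\HM$ is invertible. Hence $\dim\ker A^*=\dim\ker V^*=1$. Let $e$ be a unit vector in $\ker A^*$, and put $v=(1+\|w\|^2)^{-1/2}Aw$. We claim that
\[
I-AA^*=e\otimes e-v\otimes v .
\]
Since $A$ is bounded below, $H=\C e\oplus AH$. Both sides fix $e$. Both sides send $Ax$ to $-\la x,w\ra Aw$, the left because $A^*A=I+w\otimes w$, and the right because $\la Ax,Aw\ra=(1+\|w\|^2)\la x,w\ra$. The claim follows.

\emph{Step 3: the symbol.} By Lemma~\ref{lem:kernel}, $K$ satisfies \eqref{eq:kernel}. Taking $\zeta=z$ gives $|v|<|e|$ on $\D$. So $e$ has no zeros, $b=v/e$ is analytic with $|b|<1$, and
\[
K_\zeta(z)=e(z)\overline{e(\zeta)}\,K^b_\zeta(z).
\]
Therefore $f\mapsto f/e$ is a unitary operator from $H$ onto $H(b)$, and it carries $A$ to $M_z$. In particular $b$ is nonextreme. We have $b(0)=0$ because $v$ is a multiple of $zw$, and $b$ is rational of degree $n$ by Lemma~\ref{lem:Hb}(ii).
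\end{proof}

Note that Step 1 by itself shows that $A$ is analytic, that is, $\bigcap_kA^kH=\{0\}$. In \cite{GL} this is obtained only as a consequence of the full theorem.

\section{Invariant subspaces}\label{sec:inv}

\subsection{The $2n$-isometric shift}
We first determine the mate and the set $H(b)$. The conclusions are known, see \cite[Theorems 1.1 and 7.2]{LGR} and \cite{CR13,FHR16}. Here both are read off from one wandering vector.

\begin{lemma}\label{lem:mate}
Let $T=(M_z,H(b))$ be a strict $2n$-isometry, and let $q=(z-\overline\lambda)^n$ and $p$ be as in Lemmas~\ref{lem:q} and~\ref{lem:Hb}. Then $a$ is a nonzero constant multiple of $q/p$, and
\begin{equation}\label{eq:set}
H(b)=qH^2+\HP .
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the isometry $T|\HM^\perp$. For $f\in\HM^\perp$, Lemma~\ref{lem:Hb} and \eqref{eq:L} give
\[
V^*f=0\iff T^*f\in\HM\iff Lf\in\HM\iff f\in\HP_n/p .
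\]
Now $\HP_n/p=\HM+\C\,q/p$, and $q/p=q(T)(1/p)$ lies in $\HM^\perp$ by \eqref{eq:q}. Hence $\ker V^*=\C\,q/p$. Let $\varphi$ be the multiple of $q/p$ with norm one and $\varphi(0)>0$. No nonzero analytic function is divisible by every power of $z$, so $V$ has no unitary part. By the Wold decomposition, $\{z^k\varphi\}_{k\ge0}$ is an orthonormal basis of $\HM^\perp$.

Adjoin an orthonormal basis $f_1,\dots,f_n$ of $\HM$, and expand $K^b_z(z)$ in the resulting basis of $H(b)$. After multiplication by $1-|z|^2$, this gives
\[
1-|b(z)|^2=|\varphi(z)|^2+(1-|z|^2)\sum_{i=1}^n|f_i(z)|^2,\qquad z\in\D.
\]
The functions $b,\varphi,f_i$ belong to $\HP_n/p$, so they are continuous on $\overline\D$. Thus $|\varphi|^2+|b|^2=1$ on $\T$. Since $\varphi$ is outer, $\varphi=a$.

Finally, $\HM^\perp=\varphi H^2=qH^2$ has codimension $n$ in $H(b)$. The $n$-dimensional subspace $\HP_{n-1}$ meets it only in $0$, because a rational function in $H^2$ has no pole on $\T$. So $H(b)=qH^2+\HP_{n-1}$, and \eqref{eq:set} follows since $\HP\subseteq H(b)$.
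\end{proof}

The identity \eqref{eq:set} is all that is needed to find the invariant subspaces. The idea of multiplying by $q$ and dividing by an inner function appears in \cite{GL}, which follows Sarason \cite{Sa86}. Using an ideal of polynomials removes both the case analysis and the boundary derivatives.

\begin{lemma}\label{lem:inv}
Let $T=(M_z,H(b))$, and suppose that \eqref{eq:set} holds for some nonzero polynomial $q$. If $\HN\ne\{0\}$ is a closed $T$-invariant subspace, then there are an inner function $\theta$ and a monic divisor $u$ of $q$ such that $u\theta\in H(b)$ and $\HN=[u\theta]_T$.
\end{lemma}

\begin{proof}
By Beurling's theorem, the closure of $\HN$ in $H^2$ is $\theta H^2$ for an inner function $\theta$. The map $g\mapsto qg$ is bounded from $H^2$ to $H(b)$ by the closed graph theorem, and it sends $\HN$ into $\HN$. Hence
\[
q\theta H^2\subseteq\HN .
\]
So $\{r\in\HP: r\theta\in\HN\}$ is an ideal of $\HP$ containing $q$. Its monic generator $u$ divides $q$, and $[u\theta]_T\subseteq\HN$.

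For $g\in H^2$, the difference $T_{\overline\theta}(zg)-zT_{\overline\theta}g$ is a constant. By iteration, $T_{\overline\theta}(rg)-rT_{\overline\theta}g\in\HP$ for every $r\in\HP$. Since $T_{\overline\theta}1$ is also a constant, $T_{\overline\theta}$ maps $qH^2+\HP$ into itself.

Now let $f\in\HN$. Then $f/\theta=T_{\overline\theta}f=qg+r$ with $g\in H^2$ and $r\in\HP$. We have $r\theta=f-q\theta g\in\HN$, so $u$ divides $r$. Choose polynomials $g_k\to g$ in $H^2$. The functions $(qg_k+r)\theta$ are polynomial multiples of $u\theta$. They converge to $f$ in $H(b)$, because $\theta g_k\to\theta g$ in $H^2$. Thus $f\in[u\theta]_T$.
\end{proof}

We can now prove Theorem~\ref{thm:B}, with an explicit formula for the mate.

\begin{theorem}\label{thm:inv}
If $T=(M_z,H(b))$ is a strict $2n$-isometry, then $a=c\,(z-\overline\lambda)^n/p$, where $c\ne0$, $\lambda\in\T$, and $p\in\HP_n$ has no zeros in $\overline\D$. Each nonzero closed $T$-invariant subspace is generated by a function $(z-\overline\lambda)^j\theta\in H(b)$, with $0\le j\le n$ and $\theta$ inner.
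\end{theorem}

\begin{proof}
Lemma~\ref{lem:mate} gives the formula for $a$, and it gives \eqref{eq:set} with $q=(z-\overline\lambda)^n$. The monic divisors of this polynomial are $(z-\overline\lambda)^j$ for $0\le j\le n$, so Lemma~\ref{lem:inv} completes the proof.
\end{proof}

\subsection{Rational symbols}
This subsection is not needed for the main theorems. Let $b$ be any nonextreme rational function, and let $q$ be the monic polynomial whose zeros are the zeros of $a$ on $\T$, counted with multiplicity. Costara and Ransford \cite[Lemma 4.3]{CR13} proved that \eqref{eq:set} holds for this $q$. So Lemma~\ref{lem:inv} applies without change. It gives the final theorem of \cite{GL}, for which the details of the proof are omitted there.

\begin{theorem}\label{thm:rational}
With $b$ and $q$ as above, each nonzero closed invariant subspace of $T=(M_z,H(b))$ equals $[u\theta]_T$, where $u$ divides $q$, $\theta$ is inner, and $u\theta\in H(b)$.
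\end{theorem}

In a recent preprint, Timotin and Zhang \cite[Theorem 4.3]{TZ} treat non-inner symbols that are analytic in a neighborhood of $\overline\D$. They show that $qH^2$, with $q$ defined in the same way, is a subspace of codimension $\deg q$ in $H(b)$. As in the last paragraph of the proof of Lemma~\ref{lem:mate}, this implies \eqref{eq:set}. Their result therefore extends Theorem~\ref{thm:rational} to those symbols.

\begin{thebibliography}{99}

\bibitem{Ag90}
\textsc{J. Agler}, A disconjugacy theorem for Toeplitz operators, \textit{Amer. J. Math.} \textbf{112} (1990), 1--14.

\bibitem{AHS98}
\textsc{J. Agler, J. W. Helton, M. Stankus}, Classification of hereditary matrices, \textit{Linear Algebra Appl.} \textbf{274} (1998), 125--160.

\bibitem{AS}
\textsc{J. Agler, M. Stankus}, $m$-isometric transformations of Hilbert space I, II, III, \textit{Integral Equations Operator Theory} \textbf{21} (1995), 383--429; \textbf{23} (1995), 1--48; \textbf{24} (1996), 379--421.

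\bibitem{AM19}
\textsc{A. Aleman, B. Malman}, Hilbert spaces of analytic functions with a contractive backward shift, \textit{J. Funct. Anal.} \textbf{277} (2019), 157--199.

\bibitem{CR13}
\textsc{C. Costara, T. Ransford}, Which de Branges--Rovnyak spaces are Dirichlet spaces (and vice versa)?, \textit{J. Funct. Anal.} \textbf{265} (2013), 3204--3218.

\bibitem{FHR16}
\textsc{E. Fricain, A. Hartmann, W. T. Ross}, Concrete examples of $\mathcal H(b)$ spaces, \textit{Comput. Methods Funct. Theory} \textbf{16} (2016), 287--306.

\bibitem{FM08}
\textsc{E. Fricain, J. Mashreghi}, Integral representation of the $n$th derivative in de Branges--Rovnyak spaces and the norm convergence of its reproducing kernel, \textit{Ann. Inst. Fourier (Grenoble)} \textbf{58} (2008), 2113--2135.

\bibitem{FM16}
\textsc{E. Fricain, J. Mashreghi}, \textit{The Theory of $\mathcal H(b)$ Spaces}, Vols. 1 and 2, Cambridge University Press, Cambridge, 2016.

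\bibitem{GL}
\textsc{C. Gu, S. Luo}, Higher order isometric shift operator on the de Branges--Rovnyak space, \textit{J. Operator Theory} \textbf{89} (2023), 105--123; arXiv:2309.12859.

\bibitem{LGR}
\textsc{S. Luo, C. Gu, S. Richter}, Higher order local Dirichlet integrals and de Branges--Rovnyak spaces, \textit{Adv. Math.} \textbf{385} (2021), Paper No. 107748.

\bibitem{MR02}
\textsc{S. McCullough, S. Richter}, Bergman-type reproducing kernels, contractive divisors, and dilations, \textit{J. Funct. Anal.} \textbf{190} (2002), 447--480.

\bibitem{Sa86}
\textsc{D. Sarason}, Doubly shift-invariant spaces in $H^2$, \textit{J. Operator Theory} \textbf{16} (1986), 75--97.

\bibitem{Sa94}
\textsc{D. Sarason}, \textit{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

\bibitem{Sh01}
\textsc{S. Shimorin}, Wold-type decompositions and wandering subspaces for operators close to isometries, \textit{J. Reine Angew. Math.} \textbf{531} (2001), 147--189.

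\bibitem{TZ}
\textsc{D. Timotin, H. Zhang}, Decompositions results for a class of de Branges--Rovnyak spaces, preprint, 2026, arXiv:2612.14395.

\end{thebibliography}
\end{document}
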